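\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{propo}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Smallest singular value of random matrices\\ with an expanding pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N\times n$ random matrices with independent entries, where only the
entries on a fixed bipartite graph of degree at most $pN$ are required to be
non-degenerate. Assuming edge expansion of the graph and a bound on averaged second
moments, we prove that the smallest singular value satisfies
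$$
\PP\Bigl(s_n\le \eps\,p^K\bigl(\sqrt N-\sqrt{n-1}\bigr)\Bigr)\le (C\eps)^{N-n+1}+e^{-cpN}
$$
for all $N\ge n$ and all $p\ge C\ln(2N)/N$. For dense patterns this is the optimal
estimate of Rudelson and Vershynin, and for dense square patterns our expansion
condition is also necessary. For sparse patterns we show that $K$ cannot be an
absolute constant. The entries need not be centered or identically distributed,
and the operator norm is not assumed to be bounded.
\end{abstract}

\noindent{\small\bf AMS 2020 Classification:} {\small 60B20, 15B52, 46B06, 05C48}

\noindent{\small\bf Keywords:} {\small Random matrices, sparse matrices, smallest
singular value, variance profile, expanders, small ball probabilities.}

\section{Introduction and main results}

Let $\Gamma=(\xi_{ij})$ be an $N\times n$ matrix, $N\ge n$, with independent real
entries. We ask how many of the entries have to be random, and where they have to be
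placed, for the smallest singular value $s_n(\Gamma)=\min_{|x|=1}|\Gamma x|$ to be
well separated from zero. The positions of the null entries are fixed in advance, so
no randomness can be drawn from them.

The benchmark is the theorem of Rudelson and Vershynin \cite{RV1,RV2}, which followed
the work \cite{LPRT} on rectangular matrices. For i.i.d.\ centered subgaussian entries
of variance one,
\begin{equation}\label{RV}
\PP\Bigl(s_n(\Gamma)\le\eps\bigl(\sqrt N-\sqrt{n-1}\bigr)\Bigr)\le(C\eps)^{N-n+1}+e^{-cN}
\qquad\text{for all }\eps\ge0 .
\end{equation}
For square matrices, subgaussianity was removed in \cite{RT} and identical
distribution in \cite{Liv,LTV}. For rectangular matrices, Dabagia and Fernandez
\cite{DF}, extending \cite{Liv}, proved \eqref{RV} for centered entries of variance one
with a bounded moment of order $r>2$. With only two moments and uniform
anti-concentration they obtained $\eps\ln(1/\eps)$ in place of $\eps$, and they
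conjectured that the logarithm is not needed. All these results require every entry to
be non-degenerate.

Prescribed zeros were allowed by Litvak and Rivasplata \cite{LR}. They considered
centered entries with
\begin{equation}\label{LRcond}
\EE|\xi_{ij}|^r\le\mu^r,\qquad \sum_{i=1}^N\EE\xi_{ij}^2\ge a_3^2N,\qquad
|\{j:\EE\xi_{ij}^2\ge1\}|\ge a_4n
\end{equation}
for every entry, column and row respectively, where $r>2$. They also assumed that
$\|\Gamma\|\le a_1\sqrt N$ with probability exponentially close to one. For $a_4$ close
to one they bounded $s_n(\Gamma)$ from below when $N-n\ge Cn/\ln n$, and, with a
polynomial error term, when $N=n$. For very tall matrices they needed no condition on
the rows.

Rudelson and Zeitouni \cite{RZ} proved \eqref{RV} for square Gaussian matrices with a
dense, ``broadly connected'' pattern. Cook \cite{Cook} extended this to general
entries, on the event $\|\Gamma\|\le C\sqrt n$ and with $n^{-1/2}$ in place of
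$e^{-cn}$. He expected that this error term can be improved, and that a version of his
theorem holds for patterns of density $(\ln n)^{O(1)}/n$. Recently \eqref{RV} was proved
for random signs on a dense random regular square pattern \cite{LSYY}.

For patterns of density $o(1)$, the results we know of concern different situations.
These include randomly placed zeros \cite{BR}, band matrices (see \cite{Han} and the
references there), and rectangular matrices whose column variances exceed their row
variances \cite{BrvH,DZ}.

The goal of this paper is one estimate that covers all aspect ratios and all densities
down to $\ln N/N$.

\smallskip

We now describe the setting. Fix $a\in(0,1/2]$ and $\mu\ge1$. Let $p\in(0,1]$ and put
$D=pN$. A \emph{pattern} is a set $G\subset[N]\times[n]$, viewed as a bipartite graph
between rows and columns, in which \emph{every vertex has degree at most $D$}. We write
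$G(I,J)=|G\cap(I\times J)|$, and $\xi_{ij}'$ denotes an independent copy of $\xi_{ij}$.
Our conditions are as follows.
\begin{enumerate}
\item[(i)] Moments: the sum of $\EE\xi_{ij}^2$ over any set of at most $D$ rows, and
over any set of at most $D$ columns, is at most $\mu^2D^2$.
\item[(ii)] Spread: $\PP\bigl(\mu^{-1}\le|\xi_{ij}-\xi'_{ij}|\le\mu\bigr)\ge a$ for
every $(i,j)\in G$.
\item[(iii)] Columns: $G(I,J)\ge ap|I||J|$ whenever $|I|+|J|=N$.
\end{enumerate}
When $n$ is close to $N$ we also use
\begin{enumerate}
\item[(iv)] Rows: $G(I,J)\ge ap|I||J|$ whenever $|I|+|J|=n$ and $|I|\le an$.
\end{enumerate}
The parameters $a,\mu$ are regarded as constants, while $p$ may depend on $N$.

Condition (i) holds if every row and column has expected squared norm at most
$\mu^2D$. For $p=1$ it says only that $\EE\|\Gamma\|_{HS}^2\le\mu^2N^2$. It is the only
restriction on the entries outside $G$. For entries of bounded variance, (ii) is
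equivalent to the usual uniform anti-concentration.

Condition (iii) is a quantitative Hall condition: any $k$ columns keep a density of
order $p$ after any $k$ rows are deleted. For $N=n$ it contains (iv). For $p=1$,
condition (iv) holds if every row has at least $2an$ neighbours. Broadly connected
square patterns satisfy (iii) with $p=1$. By the expander mixing lemma, so does every
$D$-regular square pattern with second singular value at most $(1-a)D$, now with $p=D/n$.

\smallskip

Our first theorem treats ``tall'' matrices, by which we mean that $n/N$ is bounded away
from one.

\begin{theorem}\label{teo-tall}
Let $\gamma\in(0,1/2]$ and $n\le(1-\gamma)N$. Suppose that $\Gamma$ has independent
entries and that (i), (ii), (iii) hold. There are $c,C,K>0$, depending only on
$a,\mu,\gamma$, such that if $pN\ge C\ln(2N)$, then
$$
\PP\bigl(s_n(\Gamma)\le c\,p^K\sqrt N\bigr)\le e^{-cpN}.
$$
\end{theorem}

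The main result has no restriction on the shape.

\begin{theorem}\label{teo-main}
Let $N\ge n\ge1$. Suppose that $\Gamma$ has independent entries and that (i)--(iv)
hold. There are $c,C,K>0$, depending only on $a,\mu$, such that if $pN\ge C\ln(2N)$,
then for every $\eps\ge0$
$$
\PP\Bigl(s_n(\Gamma)\le\eps\,p^K\bigl(\sqrt N-\sqrt{n-1}\bigr)\Bigr)
\le(C\eps)^{N-n+1}+e^{-cpN}.
$$
\end{theorem}

\noindent{\bf Remarks. 1.} For $p=1$ and $N$ larger than a constant, this is
\eqref{RV}. For the full pattern it removes the logarithm from \cite{Liv,DF}. For broadly
connected patterns, real entries and shifts of norm $O(\sqrt n)$, it gives Cook's
theorem with an exponential error term and without the norm event.

\noindent{\bf 2.} For small $p$ the theorem is a sparse version of the kind expected in
\cite{Cook}. For example, random signs placed on any fixed $D$-regular expander with
$D\ge C\ln n$ give a singular matrix with probability at most $e^{-cD}$.

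\noindent{\bf 3.} The term $e^{-cpN}$ and the range of $p$ are optimal up to constants.
Indeed, suppose the entries vanish with probability $1/2$ on $G$ and identically off
$G$. Then each column is zero with probability at least $2^{-D}$, independently of the
others. Proposition~\ref{propo-K} shows that $p^K$ cannot be replaced by $\sqrt p$, or by
any power of $p$ independent of $\mu$.

\noindent{\bf 4.} We do not determine the best $K$. For square matrices with i.i.d.\
sparse entries, \cite{BR} gives a better dependence on $p$. For full square matrices,
\cite{LTV} does not need the upper bound on $|\xi_{ij}-\xi'_{ij}|$ in (ii). Bands of
width $o(n)$ do not satisfy (iii).

\smallskip

In the model of \cite{LR} we obtain \eqref{RV} with no norm condition and with the
sharp restriction on $a_4$.

\begin{coro}\label{coro-LR}
Let $r>2$, $\mu\ge1$, $0<a_3\le\mu$ and $a_4,\gamma\in(0,1]$. Suppose that $\Gamma$ has
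independent centered entries satisfying \eqref{LRcond}, and that
$$
(1-a_4)\,n\le\bigl(a_3^2/\mu^2-\gamma\bigr)N .
$$
Then \eqref{RV} holds for $N\ge C$, where $c,C$ depend only on $r,\mu,a_4,\gamma$. If
instead $\lfloor(1-a_4)n\rfloor>\lceil a_3^2N/\mu^2\rceil$, then there is a matrix with
independent centered entries satisfying \eqref{LRcond} for which $s_n(\Gamma)=0$ always.
\end{coro}

Our last theorem is a converse for dense patterns. Together with
Theorem~\ref{teo-main} it characterizes the square patterns that guarantee \eqref{RV}.

\begin{theorem}\label{teo-converse}
For all $a,c,C>0$ there are $a',N_0>0$ with the following property. Let
$N\ge\max\{n,N_0\}$ and $G\subset[N]\times[n]$. If $N>n$, assume that every row has at
least $an$ neighbours. Suppose that \eqref{RV} holds, with the constants $c,C$, for every
matrix with independent centered entries such that $\EE\xi_{ij}^4\le3$ for all $i,j$
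and $\EE\xi_{ij}^2=1$ on $G$. Then $G(I,J)\ge a'|I||J|$ whenever $|I|+|J|=N$.
\end{theorem}

The proof of Theorem~\ref{teo-main} does not use distances between columns and random
subspaces, which are hard to control when a column meets only $D$ coordinates. Instead
we draw one almost null vector from a Gaussian measure attached to the matrix, and
compare this measure with those obtained by deleting $N-n+1$ rows. The density ratios
are controlled by minors whose sum is the volume of a zonotope. It is then enough to
show that almost null vectors are spread (Proposition~\ref{propo-spread}) and have no
arithmetic structure with respect to \emph{most} rows (Proposition~\ref{propo-struct}).

Several ingredients of these two propositions come from earlier work. The first uses a
greedy container construction in the manner of Sapozhenko \cite{Sap}. The second uses
the least common denominator of \cite{RV1} and, as in \cite{Ti,LTV}, estimates the set
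of structured vectors by choosing a vector at random. Lemma~\ref{lem-moment} adapts
Hal\'asz's level set method \cite{Hal} and the sampling argument of \cite{CMMM}.
Replacing the operator norm by a covering of the image of the ball, as in
Lemma~\ref{lem-approx}, goes back to \cite{RT,Liv}.

\section{Notation and preliminaries}

We write $|x|$ for the Euclidean norm, $|I|$ for cardinality, $\mes$ for Lebesgue
measure on $\R$, and $\ln_+=\max\{\ln,0\}$. For a matrix $B$, its $i$-th row is $B_i$,
and $B_I$ consists of the rows indexed by $I$. We write $j\sim i$ if $(i,j)\in G$.

Outside Section~\ref{sec-sharp}, the letters $c,C$ denote positive constants that may
change from line to line. They depend only on $a,\mu$ and, where these are given as
parameters, on $\gamma,\delta,\rho$. We assume that $D\ge C_*\ln(2N)$, where $C_*$ is
chosen after all other constants. In particular, $D$ and $N$ are large and $p\ge1/N$.

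\subsection{Two known inequalities.}

\begin{lemma}[Erd\H os \cite{Er}]\label{lem-erdos}
Let $\zeta_j$ be independent random signs. If $|v_j|\ge t>0$ for at least $m$ indices,
then $\sum_j\zeta_jv_j$ lies in any given interval of length $t$ with probability at
most $m^{-1/2}$.
\end{lemma}

\begin{lemma}[Finner \cite{Fi}]\label{lem-finner}
Let $y_1,\dots,y_n$ be independent, and let $F_i\ge0$ be functions of
$(y_j)_{j\in S_i}$. If $\Delta\ge1$ and every $j$ lies in at most $\Delta$ of the sets
$S_i$, then $\EE\prod_iF_i\le\prod_i(\EE F_i^\Delta)^{1/\Delta}$.
\end{lemma}

\subsection{Reduction to random signs.}

The next lemma rests on a standard Bernoulli decomposition (cf.\ \cite{AGKW}).

\begin{lemma}\label{lem-reduction}
It suffices to prove Theorem~\ref{teo-tall}, and Theorem~\ref{teo-main} in the range
$n>N/2$, for matrices $A=M+Z$ of the following form. The matrix $M$ has independent
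entries and satisfies (i). The matrix $Z=(\zeta_{ij}b_{ij})$ is independent of $M$, the
$\zeta_{ij}$ are independent random signs, and the $b_{ij}$ are numbers with
$1\le b_{ij}\le\mu$ on $G$ and $b_{ij}=0$ off $G$.
\end{lemma}

\begin{proof}
Toss an independent fair coin for each $(i,j)\in G$. Call $(i,j)$ \emph{active} if the
coin shows heads, $\mu^{-1}\le|\xi_{ij}-\xi'_{ij}|\le\mu$, and
$\xi_{ij}^2+(\xi'_{ij})^2\le4\EE\xi_{ij}^2/a$. By (ii) and Markov's inequality this has
probability between $a/4$ and $1/2$. For active pairs put
$m_{ij}=\mu(\xi_{ij}+\xi'_{ij})$ and $b_{ij}=\mu|\xi_{ij}-\xi'_{ij}|$. For all other
pairs put $m_{ij}=2\mu\xi_{ij}$ and $b_{ij}=0$.

Activity is symmetric in $\xi_{ij},\xi'_{ij}$, so $(m_{ij}+\zeta_{ij}b_{ij})$ has the law
of $2\mu\Gamma$. Conditionally on all the $b_{ij}$, the $m_{ij}$ are independent and have
second moments at most $8\mu^2\EE\xi_{ij}^2/a$.

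Consider nonempty $I,J$ as in (iii), or as in (iv) when it is assumed and $n>N/2$. Put
$l=\min\{|I|,|J|\}$. Then $p|I||J|\ge Dl/4$, and there are at most $3N^{2l}$ such pairs
for each $l$. By Chernoff's inequality, $I\times J$ contains fewer than $a^2p|I||J|/8$
active pairs with probability at most $e^{-cDl}$. So, with probability at least
$1-e^{-cD}$, the active pairs form a pattern satisfying the same conditions with $a^2/8$
in place of $a$. Condition on such $(b_{ij})$ and rename $G,a,\mu$.
\end{proof}

From now on $A=M+Z$ is as in Lemma~\ref{lem-reduction}. By \cite[Theorem~3.1 and
Corollary~3.2]{BvH}, $\EE\|Z\|$ is at most an absolute constant times the sum of the
largest row norm, the largest column norm and $\max b_{ij}\sqrt{\ln N}$. Hence
$\EE\|Z\|\le C\sqrt D$. The norm is a convex $\mu$-Lipschitz function of the signs, so
Talagrand's concentration inequality gives a constant $C_0$ such that
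\begin{equation}\label{Omega}
\Omega_0:=\{\|Z\|\le C_0\sqrt D\}\qquad\text{satisfies}\qquad\PP(\Omega_0)\ge1-e^{-D}.
\end{equation}

\subsection{Expansion.}

Let $\delta\in(0,1)$ and $n_0\ge1$. A pattern is \emph{$(\delta,n_0)$-expanding} if
\begin{equation}\label{expand}
G(R^c,J)\ge3\delta D|J|\qquad\text{whenever }|J|\le n_0\text{ and }|R|\le(1+\delta)|J|.
\end{equation}
Here $J$ is a set of columns and $R$ is a set of rows. In such a pattern every column
has at least $3\delta D$ neighbours.

\begin{lemma}\label{lem-expand}
If (iii) holds and $\gamma\in(0,1/2]$, then $G$ is $(a\gamma/4,(1-\gamma)N)$-expanding.
If (iv) holds and $n>N/2$, then the transposed pattern is $(a/16,an)$-expanding, and
every row of $G$ has at least $aD/4$ neighbours.
\end{lemma}

\begin{proof}
Let $\delta=a\gamma/4$. Given $J$ and $R$, choose a set of rows $R_0$ with $|R_0|=|J|$
and $|R\setminus R_0|\le\delta|J|$. By (iii),
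$$
G(R^c,J)\ge G(R_0^c,J)-\delta D|J|\ge(a\gamma-\delta)D|J| .
$$
Similarly, (iv) gives $G(I,R_0^c)\ge aD|I|/4$ for every set $R_0$ of $|I|\le an$ columns.
The second assertion follows in the same way.
\end{proof}

\section{Small ball probabilities for random sums}

For a row $i$ and a vector $y$ put
$$
q_i(y)=\frac1D\sum_{j\sim i}y_j^2,\qquad\psi_i(y)=\sum_{j\sim i}\sin^2(b_{ij}y_j),
$$
and define
\begin{gather*}
f_i(y)=\EE\,e^{-\langle A_i,y\rangle^2/(2D)},\qquad
\phi_i(y)=\sup_{w\in\R}\EE\,e^{-(\langle Z_i,y\rangle-w)^2/(2D)},\\
\Phi_i(y)=\sqrt{\frac D{2\pi}}\int_\R e^{-(\psi_i(\theta y)+D\theta^2)/2}\,d\theta .
\end{gather*}
The function $\sqrt{\psi_i}$ is even and subadditive, so
\begin{equation}\label{lip}
\bigl|\sqrt{\psi_i(y)}-\sqrt{\psi_i(y')}\bigr|\le\mu\sqrt D\,\|y-y'\|_\infty .
\end{equation}
The first two lemmas of this section apply equally to the transpose $A^t$.

\begin{lemma}\label{lem-row}
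\begin{enumerate}
\item[(a)] $f_i(y)\le\phi_i(y)\le\Phi_i(y)\le1$.
\item[(b)] If $q_i(y)\ge1$, then $\phi_i(y)\le e^{-c}$.
\item[(c)] If $0<t\le\sqrt D$ and $|y_j|\ge t$ for at least $\beta D$ neighbours $j$ of
$i$, then $\phi_i(y)\le C/(t\sqrt\beta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), condition on $M$, write $e^{-u^2/(2D)}$ as the Fourier transform of a Gaussian
density, and use $|\cos u|\le e^{-(\sin^2u)/2}$.

For (b), the sum $X=\langle Z_i,y\rangle$ is symmetric, $\EE X^2\ge D$ and
$\EE X^4\le3(\EE X^2)^2$. The Paley--Zygmund inequality gives
$\PP(|X-w|\ge\sqrt D/2)\ge3/32$ for every $w$.

For (c), split $\R$ into intervals of length $t$. By Lemma~\ref{lem-erdos} each has
probability at most $(\beta D)^{-1/2}$. The maxima of $e^{-(u-w)^2/(2D)}$ on these
intervals sum to at most $C\sqrt D/t$.
\end{proof}

The next lemma is the only place where the moment condition on $M$ is used.

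\begin{lemma}\label{lem-approx}
Let $I$ be a set of rows, $k\ge\max\{|I|,D\}$ and $0<r\le\sqrt k$. For every $y$,
$$
\PP\Bigl(\Omega_0\cap\bigl\{\exists x:\ |x-y|\le r,\ |Ax|\le r\sqrt D\bigr\}\Bigr)
\le e^{Cr\sqrt k}\prod_{i\in I}\phi_i(y).
$$
\end{lemma}

\begin{proof}
Let $L^2=\sqrt k/r\ge1$. Let $\sigma_l$ be the singular values of $M_I/(L\sqrt D)$, and
put $V=\prod_l(1+\sigma_l^2)$. Condition (i) gives $\EE\|M_I\|_{HS}^2\le3\mu^2Dk$. By
Hadamard's inequality and independence of the rows,
$$
\EE V\le\prod_{i\in I}\Bigl(1+\frac{\EE|M_i|^2}{L^2D}\Bigr)\le e^{3\mu^2r\sqrt k}.
$$
Consider the ellipsoid with semi-axes $\sigma_l$. By comparing volumes, its section along
the axes with $\sigma_l\ge3$ has a $1$-net of size at most
$\prod_{\sigma_l\ge3}3\sigma_l\le V$. This is a $4$-net of the whole ellipsoid. Hence, on
the event in question, the vector
$$
Z_Iy=A_Ix-Z_I(x-y)-M_Iy-M_I(x-y)
$$
lies within $(1+C_0+4L)r\sqrt D$ of one of at most $V$ points determined by $M$. For a
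fixed point $w$, Markov's inequality applied to $e^{-|Z_Iy-w|^2/(2D)}$ bounds the
probability of this by $e^{CL^2r^2}\prod_{i\in I}\phi_i(y)$. Sum over the points and
average over $M$.
\end{proof}

Fix a row $i$. For a set $S$ of its neighbours, define $\psi_S$ and $\Phi_S$ as above,
keeping only the terms with $j\in S$. Thus $\Phi_i\le\Phi_S$. The last lemma says that
$\Phi_S$ is of order at most $1/s$ at a random vector of scale $s$, even in a moment of
order almost $|S|$.

\begin{lemma}\label{lem-moment}
Let $\rho\in(0,1/8)$ and $m=|S|\ge\rho D$. There is $c_0=c_0(\rho,\mu)>0$ with the
following property. If $1\le s\le e^{c_0D}$ and the $y_j$, $j\in S$, are independent
with densities at most $1/s$, then
$$
\EE\Bigl[\bigl(s\Phi_S(y)\bigr)^{(1-4\rho)m}\,\one\bigl\{\max_{j\in S}|y_j|\le e^{c_0D}\bigr\}\Bigr]\le e^{CD}.
$$
\end{lemma}

\begin{proof}
Put $T(v)=\{\theta:\psi_S(\theta y)+D\theta^2\le v\}$ and $v_0=\rho m/12$. Note that
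$T(v_0)\subset[-1,1]$. By subadditivity, the $l$-fold sumset of $T(v)$ lies in $T(l^2v)$.
The Brunn--Minkowski inequality on the line then gives $\mes T(l^2v)\ge l\mes T(v)$. Hence
$\mes T(v)\le2\sqrt{v/v_0}\,\mes T(v_0)$ for $v\le v_0$. Also $\mes T(v)\le2\sqrt{v/D}$
for all $v$. For small $c_0$ we obtain
\begin{equation}\label{halasz}
s\Phi_S(y)=s\sqrt{\frac D{8\pi}}\int_0^\infty e^{-v/2}\mes T(v)\,dv
\le Cs\mes T(v_0)+Cse^{-v_0/4}\le Cs\mes T(v_0)+C .
\end{equation}

Suppose that $\max_S|y_j|\le e^{c_0D}$. We claim that some $U\subset S$ with
$|U|=\lceil\rho m\rceil$ satisfies
$$
\Bigl|\frac{\psi_U(\theta y)}{|U|}-\frac{\psi_S(\theta y)}m\Bigr|\le\frac\rho{12}
\qquad\text{for all }|\theta|\le1 .
$$
It is enough to have the bound $\rho/24$ on a grid of $Ce^{c_0D}$ points. Choose $U$
uniformly at random. By Hoeffding's inequality for sampling without replacement, the bound
fails at a given point with probability at most $2e^{-cD}$, where $c$ does not depend on
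$c_0$. The claim follows for small $c_0$.

Let $T_U=\{\theta\in[-1,1]:\psi_U(\theta y)\le\rho|U|/6\}$. This set depends only on
$(y_j)_{j\in U}$. It contains $T(v_0)$, and $\psi_S(\theta y)\le\rho m/4$ on it. So the
average of $\sin^2(b_{ij}\theta y_j)$ over $T_U$ exceeds $1/4$ for at most $\rho m$
indices $j\in S$. Consequently at least $(1-3\rho)m$ indices $j\in S\setminus U$ satisfy
$$
\int_{T_U}\cos(2b_{ij}\theta y_j)\,d\theta\ge\tfrac12\mes T_U .
$$
By Plancherel's theorem, this inequality confines $y_j$ to a set of measure at most
$4\pi/\mes T_U$, determined by $(y_l)_{l\in U}$. Take a union bound over $U$ and the set
of such indices, and condition on $(y_l)_{l\in U}$. For $v\ge4\pi$ we get
$$
\PP\Bigl(s\mes T(v_0)\ge v,\ \max_S|y_j|\le e^{c_0D}\Bigr)\le4^m(4\pi/v)^{(1-3\rho)m}.
$$
Integrate this tail, and use \eqref{halasz} and $m\le D$.
\end{proof}

\section{``Tall'' matrices (proof of Theorem~\ref{teo-tall})}

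The theorem follows from a description of almost null vectors: more than $n_0$ of their
coordinates lie above a common level, and few lie far above it.

\begin{propo}\label{propo-spread}
Let $B$ be $A$ or $A^t$, and suppose that its pattern is $(\delta,n_0)$-expanding. There
are $c,K>0$, depending only on $\delta,\mu$, such that the following holds with
probability at least $1-e^{-cD}$, where $\omega=(p/2)^K$. For every $x\ne0$ with
$|Bx|\le\omega\sqrt D\,|x|$ there is $\sigma\ge\omega|x|/\sqrt N$ such that
$$
|\{j:|x_j|\ge\sigma\}|>n_0\qquad\text{and}\qquad\sum_j\ln_+(|x_j|/\sigma)\le KN .
$$
\end{propo}

The statement remains true if $K$ is increased. Its proof is given in
Section~\ref{sec-spread}.

\begin{proof}[Proof of Theorem~\ref{teo-tall}]
By Lemma~\ref{lem-expand}, Proposition~\ref{propo-spread} applies to $A$ with
$n_0=(1-\gamma)N\ge n$. No vector of $\R^n$ has more than $n_0$ coordinates. Thus
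$s_n(A)>\omega\sqrt D=2^{-K}p^{K+1/2}\sqrt N$ with probability at least $1-e^{-cD}$.
\end{proof}

\section{``Almost square'' and square matrices (proof of Theorem~\ref{teo-main})}
\label{sec-main}

For $n\le N/2$, Theorem~\ref{teo-main} follows from Theorem~\ref{teo-tall} when
$\eps\le c$, and it is trivial otherwise. So assume that $n>N/2$ and that (iii) and (iv)
hold. Put $\gamma=a^2/128$. Fix $K$ and $\omega=(p/2)^K$ so that
Proposition~\ref{propo-spread} applies both to $A$ with $n_0=(1-\gamma)N$ and to $A^t$
with $n_0=an$.

We need one more proposition, which is proved in Section~\ref{sec-struct}.

\begin{propo}\label{propo-struct}
There are $c_1,C_1>0$ such that, for each $0<\lambda\le e^{c_1D}$, the following holds
with probability at least $1-e^{-cD}$. For every $x$ in
$$
\mathcal X=\bigl\{x\in\R^n:\ |Ax|\le3\sqrt{DN},\ |x|\ge\lambda\sqrt N/\omega\bigr\},
$$
the set $S(x)=\{i:f_i(x)\le C_1/\lambda\}$ contains all but at most $aN/4$ rows.
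\end{propo}

Note that the map $x\mapsto S(x)$ is deterministic.

\begin{proof}[Proof of Theorem~\ref{teo-main}]
Put $d=N-n+1$. By monotonicity we may assume that $e^{-c_1D/2}\le\eps\le1$. Set
$$
\eta=\frac{\eps\omega^2\sqrt p\;d}{\sqrt N},\qquad
\lambda=\frac1{\eps\omega}\sqrt{\frac N{2d}} .
$$
Then $\eta\le\omega\sqrt D$. Also $\lambda\le e^{c_1D}$, because $\omega\ge(2N)^{-K}$.
Let $\mathcal E$ be the event that $s_n(A)\le\eta$, that the conclusion of
Proposition~\ref{propo-struct} holds, and that the conclusion of
Proposition~\ref{propo-spread} holds for $A^t$. Since $\sqrt N-\sqrt{n-1}\le d/\sqrt N$,
it suffices to prove that $\PP(\mathcal E)\le(C\eps)^d$.

Let $Q=A^tA+\eta^2\mathrm{Id}$, and let $\nu$ be the centered Gaussian measure on $\R^n$
with covariance $DQ^{-1}$. For a set $I$ of $d$ rows, define $Q_I$ and $\nu_I$ in the same
way from the matrix with these rows deleted. In Steps 1--3 we fix a realization in
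$\mathcal E$.

\smallskip
\noindent\underline{\em Step 1: The measure of $\mathcal X$.}\quad
The measure $\nu$ is the law of $x=\sqrt D\,Q^{-1/2}g$, where $g$ is a standard Gaussian
vector. Let $g_1$ be the coordinate of $g$ along an eigenvector for the least eigenvalue
of $Q$, which is at most $2\eta^2$. With probability at least $e^{-3d}$ we have
$\sqrt d\le|g_1|\le2\sqrt d$ and $|g|^2-g_1^2\le2n$. In that case
$$
|Ax|\le\sqrt D\,|g|\le3\sqrt{DN},\qquad|x|\ge\sqrt{Dd/2}\,/\eta=\lambda\sqrt N/\omega .
$$
Hence $\nu(\mathcal X)\ge e^{-3d}$.

\smallskip
\noindent\underline{\em Step 2: Deleting rows.}\quad
The matrix $AA^t$ has at least $d$ eigenvalues not exceeding $\eta^2$. Let the columns of
the $N\times d$ matrix $U$ be corresponding orthonormal eigenvectors. Then
$$
\mathrm{Id}-AQ^{-1}A^t=\eta^2(AA^t+\eta^2\mathrm{Id})^{-1}\succeq\tfrac12UU^t .
$$
Since $Q_I=Q-A_I^tA_I$, passing to principal minors gives
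$$
\frac{\det Q_I}{\det Q}=\det\bigl(\mathrm{Id}-A_IQ^{-1}A_I^t\bigr)\ge2^{-d}(\det U_I)^2 .
$$
Comparing the two Gaussian densities, we obtain
\begin{equation}\label{density}
|\det U_I|\,d\nu(x)\le2^{d/2}e^{-|A_Ix|^2/(2D)}\,d\nu_I(x).
\end{equation}

\noindent\underline{\em Step 3: Summing the minors.}\quad
Let $x\in\mathcal X$. For a unit vector $v\in\R^d$, the unit vector $w=Uv$ satisfies
$|A^tw|\le\eta\le\omega\sqrt D$. So more than $an\ge aN/2$ of its coordinates are at
least $\omega/\sqrt N$ in absolute value. At most $aN/4$ of them lie outside $S(x)$, so
$$
\sum_{i\in S(x)}|\langle U_i,v\rangle|\ge a\omega\sqrt N/4 .
$$
The left-hand side is the support function of the zonotope $\sum_{i\in S(x)}[-U_i,U_i]$.
This zonotope therefore contains the ball of radius $a\omega\sqrt N/4$, and hence the cube
inscribed in that ball. Its volume is $2^d\sum_{I\subset S(x),\,|I|=d}|\det U_I|$. Thus
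\begin{equation}\label{zonotope}
\sum_{I\subset S(x),\,|I|=d}|\det U_I|\ge\Bigl(\frac{a\omega}4\sqrt{\frac Nd}\Bigr)^d .
\end{equation}

\noindent\underline{\em Step 4: Averaging.}\quad
Integrate \eqref{zonotope} over $\mathcal X$ with respect to $\nu$, and apply Step 1 and
\eqref{density}. For every realization of $A$ this gives
$$
\one_{\mathcal E}\;e^{-3d}\Bigl(\frac{a\omega}4\sqrt{\frac Nd}\Bigr)^d
\le2^{d/2}\sum_{|I|=d}\int_{\R^n}\one\{I\subset S(x)\}\,e^{-|A_Ix|^2/(2D)}\,d\nu_I(x).
$$
The measure $\nu_I$ is independent of $A_I$. For $I\subset S(x)$ we have
$\EE e^{-|A_Ix|^2/(2D)}=\prod_{i\in I}f_i(x)\le(C_1/\lambda)^d$. So the expectation of the
right-hand side is at most
$$
2^{d/2}\Bigl(\frac{eN}d\Bigr)^d\Bigl(\frac{C_1}\lambda\Bigr)^d
=\Bigl(2eC_1\,\eps\,\omega\sqrt{\frac Nd}\Bigr)^d .
$$
Hence $\PP(\mathcal E)\le(C\eps)^d$.
\end{proof}

\section{Sharpness (proofs of Corollary~\ref{coro-LR} and Theorem~\ref{teo-converse})}
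\label{sec-sharp}

\begin{proof}[Proof of Corollary~\ref{coro-LR}]
Take $p=1$ and $G=\{(i,j):\EE\xi_{ij}^2\ge\gamma/2\}$. Condition (i) is clear. Condition
(ii), with new constants, follows from the Paley--Zygmund and Markov inequalities applied
to $\xi_{ij}-\xi'_{ij}$. Every row has at least $a_4n$ neighbours, which gives (iv) for
$a\le a_4/2$.

Put $m=(1-a_4)n$. Every column has at least $(a_3^2/\mu^2-\gamma/2)N\ge m+\gamma N/2$
neighbours. Let $|I|+|J|=N$. If $|J|\le m+\gamma N/4$, then every column has at least
$\gamma N/4$ neighbours in $I$. Otherwise every row has at least $|J|-m\ge\gamma N/4$
neighbours in $J$. Thus (iii) holds for $a\le\gamma/4$, and Theorem~\ref{teo-main} applies.

For the second assertion, start with independent symmetric entries $\pm\mu$. In the first
$\lfloor(1-a_4)n\rfloor$ columns, replace all entries below row
$\lceil a_3^2N/\mu^2\rceil$ by zeros. Then \eqref{LRcond} holds, and these columns are
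linearly dependent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-converse}]
Here $c',C'$ denote constants depending only on $a,c$. First put zeros off $G$, and on $G$
put variables equal to $0,\sqrt2,-\sqrt2$ with probabilities $\frac12,\frac14,\frac14$. A
column of degree $m$ vanishes with probability $2^{-m}$. So \eqref{RV} with $\eps=0$ shows
that all column degrees are at least $cN$. If $N=n$, the same holds for the rows, and we
replace $a$ by $c$.

Let $|J|=k$ and $|I|=N-k$. If $k\le cN/2$, the column degrees give $G(I,J)\ge c|I||J|/2$.
If $n-k\le an/2$, the row degrees give $G(I,J)\ge a|I||J|/2$. We may therefore assume that
$k\ge c'N$ and $N-k\ge n-k\ge c'N$. Suppose that $G(I,J)\le\beta^2|I||J|$ for a small
constant $\beta>0$. Let $\Gamma$ have zeros on $(I\times J)\setminus G$ and standard
Gaussian entries elsewhere. Each of the five random estimates below holds with probability
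at least $0.99$ when $N\ge N_0(\beta,a,c)$.

Let $X$ consist of the columns in $J$, so that $X_{I^c}$ is a $k\times k$ Gaussian matrix.
Put $l=\lceil\beta k/2\rceil$. Let $v_1,\dots,v_l$ be the right singular vectors of
$X_{I^c}$ for its $l$ smallest singular values. By the quarter-circle law,
$\max_m|X_{I^c}v_m|\le\beta\sqrt k$. Up to sign, each $v_m$ is uniform on the sphere and
independent of $X_I$, so $\EE|X_Iv_m|^2=G(I,J)/k\le\beta^2N$. Hence
$\sum_m|X_Iv_m|^2\le100\,l\beta^2N$.

Let $g$ be one column outside $J$. Let $P$ be the projection onto the orthogonal complement
of the other $n-k-1$ columns outside $J$. Put $d=N-n+1$ and
$t_m=\dist\bigl(PXv_m,PX(v_m^\perp)\bigr)$. Rotation invariance gives
$$
\EE(t_m^2\mid X)\le\frac{d+1}{N-k+1}|Xv_m|^2 ,
$$
so $\sum_mt_m^2\le C'(d/N)\sum_m|Xv_m|^2$. By the negative second moment identity and the
Cauchy--Schwarz inequality, the pseudoinverse of $PX$ satisfies
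$$
\|(PX)^+\|_{HS}^2\ge\sum_mt_m^{-2}\ge\frac{l^2}{\sum_mt_m^2}\ge\frac{c'N}{\beta d}.
$$

Let $x$ minimize $|\Gamma x|$ among the vectors whose coordinate at the column $g$ equals
one. Then $|\Gamma x|$ is the distance from $g$ to an independent subspace of codimension
$d$, so $|\Gamma x|\le10\sqrt d$. The restriction of $x$ to $J$ is $-(PX)^+g$, and $g$ is
independent of $PX$, so $|x|\ge c'\|(PX)^+\|_{HS}$. Thus
$s_n(\Gamma)\le C'\sqrt\beta\,d/\sqrt N$ with probability at least $0.9$. This contradicts
\eqref{RV} if $\beta$ is small and $N$ is large.
\end{proof}

The following example shows that the exponent $K$ has to depend on $\mu$.

\begin{propo}\label{propo-K}
For every $K>0$ there are $\mu\ge1$ and a sequence of $n\times n$ matrices, $n\to\infty$,
with independent centered Gaussian entries (some of them zero), which satisfy (i)--(iv) with
$a=1/4$ and $p=6/\sqrt n$, and for which $\PP(s_n(\Gamma)\le n^{-K})\to1$.
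\end{propo}

\begin{proof}
By \cite{LPS} there are arbitrarily large $6$-regular graphs, on $q$ vertices say, with
girth at least $c\ln q$ and all eigenvalues but one at most $2\sqrt5$ in absolute value.
Replace each entry of the adjacency matrix by a constant $q\times q$ block. This gives a
pattern $G$ with $n=q^2$ and $D=6q$, which satisfies (iii) and (iv) with $a=1/4$.

Fix a root vertex and $l\ge c\ln q$ such that the ball of radius $2l+1$ about the root is a
tree. Put standard Gaussian entries on $G$ and zeros elsewhere. Multiply the block $(u,v)$
by a constant $\Lambda>8$ whenever $u$ has odd depth less than $2l$ and $v$ is a child of
$u$. Then (i) and (ii) hold with $\mu=C\Lambda$.

By the standard Gaussian estimates \cite{DS}, with probability at least $1-2qe^{-cq}$ the
following holds for all $u$ of odd depth in the tree. The block joining $u$ to its parent
has norm at most $3\sqrt q$. If the depth is less than $2l$, the $q\times5q$ matrix joining
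$u$ to its children has a right inverse of norm at most $1/(\Lambda\sqrt q)$.

We build a vector $x$ supported on the even depths $0,2,\dots,2l$. Start with a unit vector
at the root. For each $u$ of odd depth less than $2l$, use the right inverse to define $x$
on the children of $u$ so that block $u$ of $\Gamma x$ vanishes. From one even depth to the
next, the norm of $x$ is multiplied by at most $8/\Lambda$. The vector $\Gamma x$ is
supported at depth $2l+1$, so $|\Gamma x|\le8\sqrt q\,(8/\Lambda)^l$. Since $|x|\ge1$, it
remains to take $\Lambda$ large.
\end{proof}

\section{Proof of Proposition~\ref{propo-spread}}\label{sec-spread}

Rows, columns and the functions $q_i,\phi_i$ now refer to $B$. We use a small parameter
$\alpha=\alpha(\delta,\mu)\in(0,1/4)$. The constants $c,C$ in Steps 1--4 do not depend on
$\alpha$.

\smallskip
\noindent\underline{\em Step 1: The level $\sigma$.}\quad
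Let $x\ne0$, and let $q_1^*\ge q_2^*\ge\dots$ be the numbers $q_i=q_i(x)$ in decreasing
order. Choose $k\le N$ maximizing $k^{1/\alpha}q_k^*$, and normalize $x$ so that $q_k^*=1$.
Then for all $t>0$
\begin{equation}\label{qtail}
|\{i:q_i\ge t\}|\le kt^{-\alpha},\qquad\sum_i\min\{q_i,t\}\le2kt^{1-\alpha}.
\end{equation}
The second inequality is the integral of the first. Every $q_i$ is at most $X:=|x|^2/D$, so
$X\ge1$. Also $\sum_iq_i\ge3\delta|x|^2$. Taking $t=X$ in \eqref{qtail} gives
$k\ge\delta DX^\alpha$. Therefore
$$
k\ge\delta D\qquad\text{and}\qquad|x|\le\sqrt D\,(\delta p)^{-1/(2\alpha)} .
$$
Put $\sigma=e^{-1/\alpha}$. If $K=K(\alpha,\delta)$ is large, then
$\omega|x|\le\sigma\sqrt k\le\sigma\sqrt N$.

Let $W(t)$ be the set of columns having at most $\delta D$ neighbours $i$ with $q_i<t$. Each
column of $W(t)$ has at least $2\delta D$ neighbours with $q_i\ge t$. By \eqref{qtail},
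\begin{equation}\label{W}
|W(t)|\le\frac{kt^{-\alpha}}{2\delta},\qquad
\sum_{j\notin W(t)}x_j^2\le\frac1\delta\sum_{i:\,q_i<t}q_i\le\frac{2kt^{1-\alpha}}\delta .
\end{equation}
Applying both bounds with $t^2$ in place of $t$, we get
\begin{equation}\label{xtail}
|\{j:|x_j|\ge t\}|\le3kt^{-2\alpha}/\delta .
\end{equation}
Since $\sigma^{-2\alpha}=e^2$, integration gives
$\sum_j\ln_+(|x_j|/\sigma)\le Ck/\alpha\le KN$.

Consequently, if the conclusion of the proposition fails, then some $x$ normalized as above
satisfies
\begin{equation}\label{badx}
|Bx|\le\sigma\sqrt{Dk}\qquad\text{and}\qquad|\{j:|x_j|\ge\sigma\}|\le n_0 .
\end{equation}
We fix $k\ge\delta D$ and estimate the probability that $\Omega_0$ occurs and such an $x$
exists.

\smallskip
\noindent\underline{\em Step 2: A container.}\quad
Start with $I=\emptyset$. As long as some column of $W(\sigma^2)$ has more than $2\delta D$
neighbours outside $I$, add all its neighbours to $I$. Each step adds more than $\delta D$
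new rows with $q_i\ge\sigma^2$. By \eqref{qtail} there are at most $e^2k/(\delta D)$ steps.
Hence $|I|\le Ck$, and the number of possible sets $I$ is at most
$(2N)^{e^2k/(\delta D)}\le e^{\alpha k}$.

Let $T$ be the set of all columns with at most $2\delta D$ neighbours outside $I$. It is
determined by $I$ and contains $W(\sigma^2)$. Each of its columns has at least $\delta D$
neighbours in $I$. Together with \eqref{W} this gives
\begin{equation}\label{T}
|T|\le Ck,\qquad\sum_{j\notin T}x_j^2\le Ck\sigma^2 .
\end{equation}

\noindent\underline{\em Step 3: Rounding.}\quad
Put $F(t)=\sum_{j\in T}\ln_+(|x_j|/t)$ and $m(t)=|\{j\in T:|x_j|\ge t\}|$. Then
$$
\int_\sigma^{\sqrt\sigma}\frac{m(t)}{F(t)+k}\,\frac{dt}t
=\ln\frac{F(\sigma)+k}{F(\sqrt\sigma)+k}\le\ln\frac C\alpha,
\qquad\int_\sigma^{\sqrt\sigma}\frac{dt}t=\frac1{2\alpha}.
$$
So for small $\alpha$ there is $\tau\in[\sigma,\sqrt\sigma]$ with
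$m(\tau)\le\sqrt\alpha\,(F(\tau)+k)$. Let $y\in\mathbb Z^T$ be obtained by rounding
$x_j/\tau$ toward zero for $j\in T$, and extend $y$ by zero. By \eqref{badx} and \eqref{T},
\begin{equation}\label{close}
|x/\tau-y|\le C\sqrt k,\qquad|B(x/\tau)|\le\sqrt{Dk}.
\end{equation}
Write $J_t=\{j:|y_j|\ge t\}$, $s=|J_1|$ and $H=\sum_j\ln_+|y_j|$. The vector $y$ has the
following properties.
\begin{enumerate}
\item[(P1)] $s\le n_0$ and $s\le2\sqrt\alpha\,(H+k)$.
\item[(P2)] $|J_t|\le Ckt^{-2\alpha}$ for $t\ge1$.
\item[(P3)] There is a set $I_1$ of $\lceil k/2\rceil$ rows with $q_i(\alpha y)\ge1$.
\end{enumerate}
Property (P1) follows from \eqref{badx}, $s=m(\tau)$ and $F(\tau)\le H+s$. Property (P2)
follows from \eqref{xtail}. For (P3), note that $\sum_iq_i(x/\tau-y)\le|x/\tau-y|^2\le Ck$.
So at least $k/2$ of the rows with $q_i(x)\ge1$ have $q_i(x/\tau-y)\le2C$. For these rows
$\sqrt{q_i(y)}\ge e^{1/(2\alpha)}-\sqrt{2C}\ge1/\alpha$.

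\smallskip
\noindent\underline{\em Step 4: One lattice point.}\quad
Fix $I$ and a vector $y\in\mathbb Z^T$ satisfying (P1)--(P3). Apply Lemma~\ref{lem-approx} to
$\alpha y$ and the rows $I\cup I_1$, with $r=C\alpha\sqrt k$ and with $Ck$ in place of $k$.
The probability that $\Omega_0$ occurs and \eqref{close} holds for some vector $x/\tau$ is at
most
$$
e^{C\alpha k}\,\Pi,\qquad\text{where }\ \Pi=\prod_{i\in I\cup I_1}\phi_i(\alpha y).
$$
By (P3) and Lemma~\ref{lem-row}(b),
\begin{equation}\label{gain1}
-\ln\Pi\ge ck .
\end{equation}

Expansion gives a second bound. For $t\ge1$ let $R_t$ be the set of rows of $I$ with at least
$\alpha^4D$ neighbours in $J_t$. Since $J_t\subset T$,
$$
G(R_t^c,J_t)\le2\delta D|J_t|+\alpha^4D|I| .
$$
As $|J_t|\le n_0$, \eqref{expand} shows that either $|R_t|>(1+\delta)|J_t|$ or
$|J_t|\le\alpha^4|I|/\delta$. In both cases $|R_t|\ge(1+\delta)|J_t|-C\alpha^4k$.

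Put $t_0=\alpha^{-4}$ and $t_1=e^{1/\alpha^2}$; we may assume that $t_1\le\sqrt D$. If
$t\le t_1$ and $i\in R_t$, then Lemma~\ref{lem-row}(c) gives
$\phi_i(\alpha y)\le C/(\alpha^3t)\le t_0/t$. The sets $R_t$ decrease with $t$, so
$$
-\ln\Pi\ge\int_{t_0}^{t_1}|R_t|\,\frac{dt}t
\ge(1+\delta)\int_{t_0}^{t_1}|J_t|\,\frac{dt}t-C\alpha^2k .
$$
Now $H=\int_1^\infty|J_t|\,dt/t$. By (P1), the range $[1,t_0]$ contributes at most
$s\ln t_0\le8\sqrt\alpha\ln(1/\alpha)(H+k)$. By (P2), the range $[t_1,\infty)$ contributes at
most $Cke^{-2/\alpha}/\alpha$. For small $\alpha$ we conclude that
\begin{equation}\label{gain2}
-\ln\Pi\ge(1+\delta)H-\alpha^{1/3}(H+k).
\end{equation}
Average \eqref{gain1} and \eqref{gain2} with weights $\delta/4$ and $1-\delta/4$. Note that
$(1-\delta/4)(1+\delta)\ge1+\delta/2$, and that $\alpha^{-1/4}s\le2\alpha^{1/4}(H+k)$ by (P1).
For small $\alpha$ this yields
$$
e^{C\alpha k}\,\Pi\le\exp\bigl(-c_2k-(1+\delta/4)H-\alpha^{-1/4}s\bigr),
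$$
where $c_2>0$ does not depend on $\alpha$.

\smallskip
\noindent\underline{\em Step 5: The union bound.}\quad
The sum of the last expression over all $y\in\mathbb Z^T$ equals
$$
e^{-c_2k}\Bigl(1+2e^{-\alpha^{-1/4}}\sum_{l\ge1}l^{-1-\delta/4}\Bigr)^{|T|},
$$
which is at most $e^{-c_2k+\alpha k}$ for small $\alpha$. There are at most $e^{\alpha k}$ sets
$I$. Take $\alpha\le c_2/4$, sum over $k\ge\delta D$, and add $\PP(\Omega_0^c)$ from
\eqref{Omega}. The total is at most $e^{-cD}$. \qed

\section{Proof of Proposition~\ref{propo-struct}}\label{sec-struct}

We keep $\gamma,K,\omega$ from Section~\ref{sec-main}. We use a small parameter
$\kappa=\kappa(a,\mu)>0$ and put $c_1=\kappa^2/2$. The constants $c,C$ below do not depend on
$\kappa$. Since $f_i\le1$, we may assume that $\lambda\ge3$. We work on the event that
$\Omega_0$ occurs and the conclusion of Proposition~\ref{propo-spread} holds for $A$.

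\smallskip
\noindent\underline{\em Step 1: Regular rows.}\quad
Let $x\in\mathcal X$. Then $|Ax|\le\omega\sqrt D\,|x|$, so $x=\sigma u$ with
$\sigma\ge\lambda$ and
\begin{equation}\label{u}
|\{j:|u_j|<1\}|\le\gamma N,\qquad\sum_j\ln_+|u_j|\le KN,\qquad|u|\le\sqrt N/\omega .
\end{equation}
Thus $1\le|u_j|\le e^{K/\gamma}$ for all $j$ outside a set of at most $2\gamma N$ columns. Call a
row \emph{regular} if it has at most $aD/8$ neighbours in that set. At most $16\gamma N/a=aN/8$
rows are not regular. Put $\theta_0=e^{-K/\gamma}/\mu$. By Lemma~\ref{lem-expand} every row has at
least $aD/4$ neighbours, so a regular row satisfies
\begin{equation}\label{quad}
\psi_i(\theta u)\ge aD\theta^2/20\qquad\text{for }|\theta|\le\theta_0 .
\end{equation}
For every row define
$$
\ell_i=\inf\{\theta\ge\theta_0:\ \psi_i(\theta u)\le4\mu^2\kappa^2D\}.
$$
We claim that
\begin{equation}\label{claim}
\Phi_i(y)\le C/t\qquad\text{if $i$ is regular, }\ 0<t\le\lambda,\ \ \kappa t\le\ell_i,\ \
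\|y-tu\|_\infty\le1 .
\end{equation}
This is trivial for $t\le10\mu/\sqrt a$. For larger $t$, split the integral defining $\Phi_i$ into
three ranges. For $|\theta|\le\theta_0/t$, \eqref{lip} and \eqref{quad} give
$\psi_i(\theta y)\ge cDt^2\theta^2$, so this range contributes at most $C/t$. For
$\theta_0/t\le|\theta|<\kappa$, \eqref{lip} and the definition of $\ell_i$ give
$\psi_i(\theta y)\ge\kappa^2D$. This range and the range $|\theta|\ge\kappa$ each contribute at most
$e^{-\kappa^2D/2}\le1/t$. This proves \eqref{claim}.

Put $h=\lceil aN/8\rceil$. Suppose first that fewer than $h$ rows have $\ell_i<\kappa\lambda$. Since
$\sigma\ge\lambda$, for all but at most $aN/4$ rows \eqref{claim} gives
$$
f_i(x)\le f_i(\lambda u)\le\Phi_i(\lambda u)\le C/\lambda ,
$$
as required. It remains to show that the other case is unlikely to occur for any $x$.

\smallskip
\noindent\underline{\em Step 2: Reduction to an integral.}\quad
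In the other case, define $t<\lambda$ by letting $\kappa t$ be the $h$-th smallest of the $\ell_i$.
We take $\kappa\le\theta_0$, so that $t\ge1$. Let $s$ be the power of two with $s\le t<2s$. Let $I$
consist of the rows that are not regular or have $\ell_i<\kappa t$; then $|I|\le aN/4$. Let $I'$ be a
set of $h$ rows with $\ell_i\le\kappa t$.

The vector $z=tu$ satisfies $|Az|\le3\sqrt{DN}$. By \eqref{u}, \eqref{claim} and \eqref{lip}, the cube
$z+[-1,1]^n$ lies in the deterministic set $Y=Y(s,I,I')$ of all $y$ with the following properties.
\begin{enumerate}
\item[(Y1)] $\sum_j\ln(1+y_j^2/s^2)\le CN$ and $\|y\|_\infty\le e^{\kappa^2D}$.
\item[(Y2)] $\Phi_i(y)\le C/s$ for $i\notin I$.
\item[(Y3)] For each $i\in I'$ there is $\theta\in[\theta_0/(2s),\kappa]$ with
$\psi_i(\theta y)\le9\mu^2\kappa^2D$.
\end{enumerate}
Fix $s,I,I'$. Let $P_0$ be the probability that $\Omega_0$ occurs and such a vector $z$ exists. On this
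event, the points of $Y$ within distance $\sqrt N$ of $z$ have volume at least one. Fubini's theorem and
Lemma~\ref{lem-approx}, applied to all rows with $r=3\sqrt N$ and $k=9N$, give
$$
P_0\le e^{CN}\int_Y\prod_{i=1}^N\Phi_i(y)\,dy .
$$
Now let $y$ be random, with independent Cauchy coordinates of density $\bigl(\pi s(1+v^2/s^2)\bigr)^{-1}$.
By (Y1), its density on $Y$ is at least $e^{-CN}s^{-n}$. Using (Y2) and $s^{n-N}\le1$, we get
\begin{equation}\label{P0}
P_0\le e^{CN}\,\EE\Bigl[\one_Y(y)\prod_{i\in I}s\Phi_i(y)\Bigr].
\end{equation}

\noindent\underline{\em Step 3: The set $Y$ is small.}\quad
Fix $\theta\ge\theta_0/(2s)$. For $j\sim i$, the variable $b_{ij}\theta y_j$ is Cauchy with scale at least
$\theta_0/2$, so its density modulo $\pi$ is at most $C$. Hence
$\EE\exp(-\kappa^{-2}\sin^2(b_{ij}\theta y_j))\le C\kappa$. For small $\kappa$, Markov's inequality gives
$$
\PP\bigl(\psi_i(\theta y)\le16\mu^2\kappa^2D\bigr)\le e^{16\mu^2D}(C\kappa)^{aD/4}.
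$$
Take a grid of step $\kappa e^{-\kappa^2D}$ in $[\theta_0/(2s),\kappa]$; it has at most $e^D$ points. Let
$\mathcal B_i$ be the event that $\psi_i(\theta y)\le16\mu^2\kappa^2D$ at some grid point. Then
$\PP(\mathcal B_i)\le(C\kappa^{a/4})^D$.

By (Y1), (Y3) and \eqref{lip}, if $y\in Y$ then $\mathcal B_i$ occurs for every $i\in I'$. Each coordinate
of $y$ enters at most $D$ of these events. By Lemma~\ref{lem-finner},
\begin{equation}\label{Ysmall}
\PP(y\in Y)\le(C\kappa^{a/4})^h\le e^{CN}\kappa^{cN}.
\end{equation}

\noindent\underline{\em Step 4: The rows in $I$.}\quad
Put $\delta=a/16$, $\Delta=\lceil\delta D\rceil$ and $m=\lfloor(1+\delta)\Delta\rfloor$. We claim that one
can choose a set $S_i$ of $m$ neighbours for each $i\in I$, so that every column lies in at most $\Delta$ of
these sets. By the integral max-flow min-cut theorem, it suffices to check that
$$
G(I_0,R^c)+\Delta|R|\ge m|I_0|
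$$
for every $I_0\subset I$ and every set $R$ of columns. This is clear if $|R|\ge(1+\delta)|I_0|$. Otherwise,
since $|I_0|\le an$, Lemma~\ref{lem-expand} gives $G(I_0,R^c)\ge3\delta D|I_0|\ge m|I_0|$.

Let $\rho=\delta/16$ and $\beta=(1-4\rho)m/\Delta$. Since $D$ is large, $\beta\ge1+\delta/4$. Take
$\kappa^2\le c_0(\rho,\mu)$, so that Lemma~\ref{lem-moment} applies to each $S_i$. As
$\Phi_i\le\Phi_{S_i}$, Lemmas~\ref{lem-finner} and \ref{lem-moment} give
\begin{equation}\label{Imoment}
\EE\Bigl[\one_Y(y)\prod_{i\in I}\bigl(s\Phi_i(y)\bigr)^\beta\Bigr]
\le\bigl(e^{CD}\bigr)^{|I|/\Delta}\le e^{CN}.
\end{equation}

Apply H\"older's inequality with exponent $\beta$ in \eqref{P0}, and use \eqref{Ysmall} and
\eqref{Imoment}. We obtain $P_0\le e^{CN}\kappa^{cN}$. There are at most $N4^N$ triples $(s,I,I')$. For
small enough $\kappa$, the sum of $P_0$ over all of them is at most $e^{-N}$. Adding the probabilities
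excluded at the beginning of this section completes the proof. \qed

\begin{thebibliography}{99}
\small

\bibitem{AGKW} M. Aizenman, F. Germinet, A. Klein and S. Warzel, \emph{On Bernoulli decompositions for
random variables, concentration bounds, and spectral localization}, Probab. Theory Related Fields 143
(2009).

\bibitem{BvH} A. S. Bandeira and R. van Handel, \emph{Sharp nonasymptotic bounds on the norm of random
matrices with independent entries}, Ann. Probab. 44 (2016).

\bibitem{BR} A. Basak and M. Rudelson, \emph{Invertibility of sparse non-Hermitian matrices}, Adv. Math.
310 (2017).

\bibitem{BrvH} T. Brailovskaya and R. van Handel, \emph{Universality and sharp matrix concentration
inequalities}, Geom. Funct. Anal. 34 (2024).

\bibitem{CMMM} M. Campos, L. Mattos, R. Morris and N. Morrison, \emph{On the singularity of random
symmetric matrices}, Duke Math. J. 170 (2021).

\bibitem{Cook} N. Cook, \emph{Lower bounds for the smallest singular value of structured random matrices},
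Ann. Probab. 46 (2018).

\bibitem{DF} M. Dabagia and M. Fernandez, \emph{The smallest singular value of inhomogenous random
rectangular matrices}, arXiv:2408.14389.

\bibitem{DS} K. R. Davidson and S. J. Szarek, \emph{Local operator theory, random matrices and Banach
spaces}, in: Handbook of the Geometry of Banach Spaces, Vol. I, North-Holland, 2001.

\bibitem{DZ} I. Dumitriu and Y. Zhu, \emph{Extreme singular values of inhomogeneous sparse random
rectangular matrices}, arXiv:2209.12271.

\bibitem{Er} P. Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. 51 (1945).

\bibitem{Fi} H. Finner, \emph{A generalization of H\"older's inequality and some probability
inequalities}, Ann. Probab. 20 (1992).

\bibitem{Hal} G. Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory
and probability}, Period. Math. Hungar. 8 (1977).

\bibitem{Han} Y. Han, \emph{The circular law for non-Hermitian random band matrices: optimal bandwidth,
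periodic profile and discrete law}, arXiv:2609.01295.

\bibitem{LSYY} H. Liang, Y. Shi, K. Yu and T. Yu, \emph{Rank and invertibility of dense signed random
regular matrices}, arXiv:2610.05938.

\bibitem{LPRT} A. E. Litvak, A. Pajor, M. Rudelson and N. Tomczak-Jaegermann, \emph{Smallest singular
value of random matrices and geometry of random polytopes}, Adv. Math. 195 (2005).

\bibitem{LR} A. E. Litvak and O. Rivasplata, \emph{Smallest singular value of sparse random matrices},
Studia Math. 212 (2012); arXiv:1106.0938.

\bibitem{Liv} G. V. Livshyts, \emph{The smallest singular value of heavy-tailed not necessarily i.i.d.
random matrices via random rounding}, J. Anal. Math. 145 (2021).

\bibitem{LTV} G. V. Livshyts, K. Tikhomirov and R. Vershynin, \emph{The smallest singular value of
inhomogeneous square random matrices}, Ann. Probab. 49 (2021).

\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak, \emph{Ramanujan graphs}, Combinatorica 8 (1988).

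\bibitem{RT} E. Rebrova and K. Tikhomirov, \emph{Coverings of random ellipsoids, and invertibility of
matrices with i.i.d. heavy-tailed entries}, Israel J. Math. 227 (2018).

\bibitem{RV1} M. Rudelson and R. Vershynin, \emph{The Littlewood--Offord problem and invertibility of
random matrices}, Adv. Math. 218 (2008).

\bibitem{RV2} M. Rudelson and R. Vershynin, \emph{Smallest singular value of a random rectangular matrix},
Comm. Pure Appl. Math. 62 (2009).

\bibitem{RZ} M. Rudelson and O. Zeitouni, \emph{Singular values of Gaussian matrices and permanent
estimators}, Random Structures Algorithms 48 (2016).

\bibitem{Sap} A. A. Sapozhenko, \emph{On the number of connected subsets with given cardinality of the
boundary in bipartite graphs}, Metody Diskret. Analiz. 45 (1987).

\bibitem{Ti} K. Tikhomirov, \emph{Singularity of random Bernoulli matrices}, Ann. of Math. 191 (2020).

\end{thebibliography}

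\end{document}
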